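\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\newcommand{\pf}{\noindent{\sc Proof:} }

\title{A Shape-Wilf-Ordering for Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stankova and West proved that $(231)\oplus\tau$ and $(312)\oplus\tau$ are
avoided by equally many permutations. For words with repeated letters the two
counts can differ. We show that on every Young diagram the first count is at
most the second, and that for each nonempty $\tau$ the inequality is strict on
all large rectangles. This proves two conjectures of Guo, Krattenthaler and
Zhang. For $(231)$ and $(312)$ themselves, we identify the words counted by the
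difference and find all diagrams on which it vanishes. We also order all six
patterns in $S_3$ by their restrictiveness on words.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\it word} of length $n$ is a sequence $w=(w_1,\ldots,w_n)$ of positive
integers, called its {\it letters}. In examples we omit the commas. We write
$[n]=\{1,\ldots,n\}$, and all intervals are intervals of integers. The
{\it direct sum} of permutations $\alpha\in S_k$ and $\tau\in S_m$ is
$\alpha\oplus\tau=(\alpha_1,\ldots,\alpha_k,\tau_1+k,\ldots,\tau_m+k)$.

\begin{defn}
The {\it Young diagram} $Y=Y(y_1,\ldots,y_n)$ consists of $n\geq 0$ columns of
heights $y_1\geq\cdots\geq y_n\geq 1$, aligned at the bottom. A {\it word on $Y$}
is a word $w$ of length $n$ with $w_i\leq y_i$ for all $i$. An {\it occurrence}
of $\alpha\in S_k$ in $w$ is a subsequence $w_{i_1},\ldots,w_{i_k}$ whose letters
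are in the same relative order as those of $\alpha$ and are all at most
$y_{i_k}$. If there is no occurrence, $w$ {\it avoids} $\alpha$.
\end{defn}

Thus a word chooses one cell in each column, and the rectangle spanned by an
occurrence must fit in $Y$. For example, $(32431)$ on $Y(4,4,4,4,3)$ has a single
occurrence of $(231)$, in positions $2,4,5$. The subsequences $(341)$ and $(241)$
do not count, because $4>y_5$.

Let $W_Y(\alpha)$ be the set of words on $Y$ avoiding $\alpha$. Among them, let
$W_Y^K(\alpha)$ consist of the words whose set of letters is exactly $K$, and
$I_Y(\alpha)$ of the {\it injective} words, i.e.\ those with no repeated letter.
When $Y$ is the rectangle with $n$ columns and $N$ rows, we write
$W_{n,N}(\alpha)$ for $W_Y(\alpha)$. This is the usual set of $\alpha$-avoiding
words of length $n$ over $[N]$.

\begin{defn}
A {\it transversal} of $Y$ is a word on $Y$ using each row exactly once. Two
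permutations are {\it shape-Wilf-equivalent} if, on every $Y$, they are avoided
by equally many transversals.
\end{defn}

This notion comes from Babson--West \cite{BW} and Backelin--West--Xin
\cite{BWX}. They showed that it is preserved by $\alpha\mapsto\alpha\oplus\tau$,
and that the two monotone patterns of each length are shape-Wilf-equivalent. The
only other known source of such equivalences between single permutations (see
\cite{Va}) is the theorem of Stankova and West.

\begin{prop}[{\cite[Theorem 1]{SW}}]\label{prop-SW}
The patterns $(231)$ and $(312)$ are shape-Wilf-equivalent.
\end{prop}

The diagrams in \cite{SW} are drawn upside down relative to ours, so that the two
patterns appear there as $(213)$ and $(132)$. Bijective proofs were later found
by Jel\'{\i}nek \cite{Je} and Bloom--Saracino \cite{BS}, and Chan \cite{Ch}
refined the result by the number of inversions. Stankova \cite{St} proved that,
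on any diagram, the numbers of transversals avoiding $(231)$, $(123)$ and $(132)$
increase weakly in this order.

For words, the monotone equivalence survives. The following is due to
Krattenthaler \cite{Kr}, de Mier \cite[Corollary 4.3]{dM} and
Jel\'{\i}nek--Mansour \cite[Fact 2.2]{JM}.

\begin{prop}\label{prop-mono}
Fix $Y$ and the multiplicity of every letter. For any $k$ and any permutation
$\tau$, equally many of these words avoid $(1,2,\ldots,k)\oplus\tau$ and
$(k,\ldots,2,1)\oplus\tau$. In particular,
$|W_Y^K(123)|=|W_Y^K(213)|=|W_Y^K(321)|$.
\end{prop}

Zeilberger asked whether the Stankova--West theorem extends to words as well.
Guo, Krattenthaler and Zhang \cite{GKZ}, in the work closest to ours, showed that
it does once a second pattern is forbidden on each side: $\{231,221\}$ is
equivalent to $\{312,212\}$, and $\{231,121\}$ to $\{312,211\}$. For the
patterns $(231)$ and $(312)$ alone they found small discrepancies by computer
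(cf.\ Fig.~\ref{fig-data}), and they made two conjectures
\cite[Section 3]{GKZ}.

\begin{figure}[h]
{\small\begin{tabular}{|c|c||c|c|}
\hline\hline
$\tau$&$(n,N)$&$|W_{n,N}((231)\oplus\tau)|$&$|W_{n,N}((312)\oplus\tau)|$\\
\hline\hline
$(1)$&$(7,5)$&67853&67854\\\hline
$(1)$&$(8,5)$&310540&310563\\\hline
$(12)$ or $(21)$&$(8,6)$&1640298&1640299\\\hline
\end{tabular}}
\caption{Values computed in \cite{GKZ}}
\label{fig-data}
\end{figure}

\begin{conj}\label{conj-ineq}
$|W_Y(231)|\leq|W_Y(312)|$ for all Young diagrams $Y$.
\end{conj}

\begin{conj}\label{conj-strict}
For each nonempty permutation $\tau$ there are $n$ and $N$ with
$|W_{n,N}((231)\oplus\tau)|\neq|W_{n,N}((312)\oplus\tau)|$.
\end{conj}

We prove both conjectures. The underlying fact is that Proposition~\ref{prop-SW}
remains an exact equality for arbitrary words, provided that certain occurrences
of $(231)$ are tolerated.

\begin{defn}\label{def-muted}
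Let $w$ be a word on $Y$. Working from left to right, call the entry in position
$k$ {\it muted} if there are positions $i<j<k$ such that
\[w_i=w_k<w_j\leq y_k\]
and the entry in position $j$ is not muted. We say that $w$ {\it weakly avoids}
$(231)$ if the middle entry of every occurrence of $(231)$ is muted. Let $V_Y$ be
the set of these words, and $V_Y^K$ the subset with set of letters $K$.
\end{defn}

In our example $(32431)$, the second $3$ is muted, so the word weakly avoids
$(231)$. The first copy of a letter is never muted. Hence weak and ordinary
avoidance agree on injective words.

We write $\alpha\preceq\beta$ if $|W_Y^K(\alpha)|\leq|W_Y^K(\beta)|$ for all $Y$
and all $K$. Summing over $K$ then gives $|W_Y(\alpha)|\leq|W_Y(\beta)|$.

\begin{thm}[Main result]\label{thm-main}
\leavevmode
\begin{itemize}
\item[(a)] $|W_Y^K(312)|=|V_Y^K|$ for every Young diagram $Y$ and every set $K$.
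\item[(b)] For every permutation $\tau$, possibly empty,
\[(231)\oplus\tau\;\preceq\;(312)\oplus\tau\;\preceq\;(123)\oplus\tau
\;\preceq\;(132)\oplus\tau.\]
\item[(c)] $|W_Y(231)|<|W_Y(312)|$ if and only if $3\leq y_j<y_4$ for some $j>4$.
\item[(d)] Let $\tau\in S_m$ with $m\geq1$. Then
\[|W_{n,N}((231)\oplus\tau)|<|W_{n,N}((312)\oplus\tau)|\]
whenever $N\geq m+4$ and $n\geq 2m+5$. The two sides are equal if $N\leq m+3$ or
$n\leq m+5$.
\end{itemize}
\end{thm}

The Stankova--West theorem is the case of (a) in which $|K|$ equals the number
of columns, and Stankova's inequalities are the same case of (b).
Conjecture~\ref{conj-ineq} follows from (b), and Conjecture~\ref{conj-strict}
from (d).

Our proof uses Proposition~\ref{prop-SW}, applied to a larger diagram $Y^+$
obtained by adding a staircase to $Y$. In Sections~\ref{sec-split}
and~\ref{sec-walk} we establish
\begin{equation}\label{eq-plan}
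|W_Y(312)|=|I_{Y^+}(312)|=|I_{Y^+}(231)|=|V_Y|.
\end{equation}
Section~\ref{sec-compare} treats the remaining patterns in $S_3$.
Section~\ref{sec-results} completes the proof of Theorem~\ref{thm-main}, and
Section~\ref{sec-discussion} compares it with the known data.

\section{The Column-Splitting Formula}\label{sec-split}

We shall often delete unused rows.

\begin{defn}
For a set $K$ of positive integers, the {\it reduction of $Y$ to $K$} is the
diagram with column heights $|K\cap[y_i]|$.
\end{defn}

Relabelling $K$ in increasing order identifies the words on $Y$ with letters in
$K$ with all words on the reduction. (If some height is $0$, there are no such
words.) The relabelling preserves comparisons between letters, as well as the
conditions $w_i\leq y_j$. It therefore preserves occurrences and muted entries.
Injective words with set of letters $K$ become transversals, so
Proposition~\ref{prop-SW} gives
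\begin{equation}\label{eq-inj}
|I_Y(231)|=|I_Y(312)|\quad\text{for all }Y.
\end{equation}

\begin{defn}
The {\it shift} $Y^+$ of $Y=Y(y_1,\ldots,y_n)$ is the diagram with column
heights $y_i^+=y_i+n-i$.
\end{defn}

By a standard count in rook theory, the number of injective words on $Y^+$ is
$y_1y_2\cdots y_n$, which is also the number of all words on $Y$. We show that
this agreement persists when $(312)$ is forbidden.

\begin{thm}\label{thm-shift}
$|W_Y(312)|=|I_{Y^+}(312)|$ for every Young diagram $Y$.
\end{thm}

The proof relies on a decomposition along the last column. For transversals it
corresponds, after transposition, to the row decomposition of \cite{SW}.

\begin{defn}
Let $w$ be a word on $Y$ with last letter $w_n=r$. It {\it splits at}
$p\in[n]$ if $w_i\notin(r,y_p]$ for all $i<p$, and $w_i\geq r$ for all $i\geq p$.
A nonempty set $P=\{p_1<\cdots<p_s\}\subseteq[n]$ divides $[n-1]$ into the
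{\it segments}
\[J_0=[1,p_1),\qquad J_k=[p_k,p_{k+1})\ \ (0<k<s),\qquad J_s=[p_s,n),\]
of which the first and the last may be empty.
\end{defn}

\begin{lem}\label{lem-split}
{\rm (i)} Every nonempty word in $W_Y(312)$ splits at some $p$.

{\rm (ii)} If $w$ splits at every $p\in P$, then each occurrence of $(312)$ in
$w$ lies within one segment.
\end{lem}

\pf (i) Call $p$ {\it admissible} if $w_i\geq r$ for all $i\geq p$, and no letter
from $(r,y_p]$ precedes a letter smaller than $r$. The position $n$ is
admissible, since two such letters would form an occurrence of $(312)$ with
$w_n$. Let $p$ be the least admissible position, and suppose that $w$ does not
split at $p$. Then $w_i\in(r,y_p]$ for some $i<p$, and so all letters smaller
than $r$ lie to the left of position $i$. As $i$ is not admissible, some letter
$c\in(r,y_i]$ precedes some letter $a<r$. As $p$ is admissible, $c>y_p\geq w_i$.
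But then $c,a,w_i$ is an occurrence of $(312)$, a contradiction.

(ii) Consider an occurrence in positions $i<j<l$. If $i<p\leq l$ for some
$p\in P$, then $r\leq w_l<w_i\leq y_l\leq y_p$, which the splitting at $p$
forbids. So the occurrence lies within one segment, unless $i\geq p_s$ and $l=n$.
In that case $w_j<w_n=r$, which the splitting at $p_s$ forbids. \qed

\medskip
\noindent{\sc Proof of Theorem~\ref{thm-shift}:} Both sides are $1$ for $n=0$.
Let $n\geq1$, and fix $r\in[y_n]$ and a nonempty $P\subseteq[n]$. A word on $Y$
ending in $r$ splits at every $p\in P$ exactly when its letters lie in the
following sets:
\begin{equation}\label{eq-ranges}
w_i\in\begin{cases}
[1,r]\cup(y_{p_1},y_i]& \text{for } i\in J_0,\\
\{r\}\cup(y_{p_{k+1}},y_i]& \text{for } i\in J_k,\ 0<k<s,\\
[r,y_i]& \text{for } i\in J_s.
\end{cases}
\end{equation}
Reducing each segment to its allowed rows gives diagrams $Y_0,\ldots,Y_s$,
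depending on $r$ and $P$. In the three cases, their column heights are
\begin{equation}\label{eq-heights}
y_i-y_{p_1}+r,\qquad y_i-y_{p_{k+1}}+1,\qquad y_i-r+1.
\end{equation}
By Lemma~\ref{lem-split}(ii), exactly $\prod_k|W_{Y_k}(312)|$ of the words
(\ref{eq-ranges}) avoid $(312)$. Lemma~\ref{lem-split}(i) and
inclusion--exclusion now give the {\it column-splitting formula}
\begin{equation}\label{eq-CS}
|W_Y(312)|=\sum_{r=1}^{y_n}\ \sum_{\emptyset\neq P\subseteq[n]}(-1)^{|P|-1}
\prod_{k=0}^{|P|}|W_{Y_k}(312)|.
\end{equation}

Apply the same argument to injective words on $Y^+$. Since $y_n^+=y_n$, the range
of $r$ is unchanged. The letter $r$ cannot be repeated, so the sets in
(\ref{eq-ranges}) become
\[[1,r)\cup(y^+_{p_1},y^+_i],\qquad (y^+_{p_{k+1}},y^+_i],\qquad (r,y^+_i].\]
For $k\geq1$ and $i\in J_k$ we have $y_i^+\leq y_{p_k}^+$. Hence different
segments use disjoint sets of rows, and the whole word is injective as soon as
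each segment is. The sizes of the three sets exceed the numbers
(\ref{eq-heights}) by
\[p_1-1-i,\qquad p_{k+1}-1-i,\qquad n-1-i,\]
respectively. In each case the excess is the number of positions to the right of
$i$ in its segment. The reduced diagrams are therefore $Y_0^+,\ldots,Y_s^+$, and
\[|I_{Y^+}(312)|=\sum_{r=1}^{y_n}\ \sum_{\emptyset\neq P\subseteq[n]}(-1)^{|P|-1}
\prod_{k=0}^{|P|}|I_{Y_k^+}(312)|.\]
Each $Y_k$ has fewer than $n$ columns. Comparing with (\ref{eq-CS}), we are done
by induction on $n$. \qed

\begin{exa}
Let $Y=Y(6,6,4,4,4)$, $r=2$ and $P=\{3\}$. One word that splits accordingly is
$(51432)$. The two segments may use the rows $\{1,2,5,6\}$ and $\{2,3,4\}$, so
$Y_0=Y(4,4)$ and $Y_1=Y(3,3)$. For injective words on $Y^+=Y(10,9,6,5,4)$, the
rows are $\{1,7,8,9,10\}$ and $\{3,4,5,6\}$. They give $Y(5,4)=Y_0^+$ and
$Y(4,3)=Y_1^+$.
\end{exa}

\section{Weak Avoidance and the Border Walk}\label{sec-walk}

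To count $V_Y$ we build a word while walking along the border of $Y$, as is
commonly done for transversals and matchings (cf.\ \cite{Je,BE}). Assume that
$n\geq 1$. From the top left corner to the bottom right corner, the border reads
\[Z_Y=C\,R^{\,y_1-y_2}\,C\,R^{\,y_2-y_3}\cdots C\,R^{\,y_n}.\]
Here a $C$-step reads the next column, and an $R$-step discards the highest
remaining row.

\begin{defn}
At any point of the walk, the {\it visible word} consists of the entries of $w$
which have been read and whose rows have not been discarded. Denote its distinct
letters by $v_1<\cdots<v_h$, and call $h$ the {\it level}. For $0\leq j\leq h$,
{\it gap} $j$ is the place just above the $j$ smallest of these letters. The
{\it history} of $w$ records
\begin{itemize}
\item at each $C$-step, either ``new letter in gap $j$'' ($0\leq j\leq h$), which
raises the level by one, or ``repeat $v_j$'' ($1\leq j\leq h$);
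\item at each $R$-step, either ``row unused'', or ``row used'', which requires
$h\geq1$, removes all copies of $v_h$, and lowers the level by one.
\end{itemize}
\end{defn}

Every sequence of such records which starts and ends at level $0$ is the history
of a unique word on $Y$. Indeed, the records tell us how to maintain an ordered
list of classes of positions. When the top class is removed, its positions must
receive the number of the discarded row as their letter. Classes which are on the
list together thus receive letters in the correct order. Moreover, position $i$
receives a letter at most $y_i$, since exactly $y_i$ rows remain when column $i$
is read.

The last observation also shows that the occurrences of a pattern ending in
position $i$ are its ordinary occurrences, ending in the last entry, in the word
visible just after the $i$-th $C$-step. So avoidance can be checked one step at a
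time.

We count histories by linear operators, acting on the right, on the rational
vector space with basis all compositions $c=(c_1,\ldots,c_k)$, including the
empty one. Parts equal to $0$ are always dropped. Put $\emptyset U=(1)$,
$\emptyset D=0$, and for $k\geq1$,
\[cU=\sum_{a=0}^{c_k}(c_1,\ldots,c_{k-1},c_k-a,a+1),\qquad
cD=(c_1,\ldots,c_{k-1},c_k-1).\]
Let $e_0=\emptyset$ and $e_h=(h)$. Let $\Pi$ fix every $e_h$ and send all other
compositions to $0$. For an operator $F$, write $\langle F\rangle$ for the
coefficient of $\emptyset$ in $\emptyset F$.

From now on $R$ also denotes the operator $1+D$, and $Z_Y(F)$ is the product
$Z_Y$ with $F$ in place of $C$. For $K\subseteq[y_1]$ we define $Z_Y^K(F)$ in the
same way, except that the $R$ which discards row $t$ is replaced by $D$ if
$t\in K$, and by $1$ if $t\notin K$.

\begin{lem}\label{lem-walk}
$|V_Y^K|=\langle Z_Y^K(UR-\Pi)\rangle$. The number of injective words in
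$W_Y^K(231)$ is $\langle Z_Y^K(U)\rangle$.
\end{lem}

\pf Call a visible letter {\it blocking} if one of its copies precedes a larger
unmuted visible entry. Call $j\in[h-1]$ {\it marked} if a copy of $v_j$ precedes
an unmuted copy of $v_{j+1}$. Let $p$ be the largest marked index, with $p=0$ if
there is none.

If $j$ is marked, then $v_j$ is blocking. Conversely, let $v_j$ be the largest
blocking letter, and let a copy of it precede an unmuted copy of $v_l$, $l>j$. If
$j$ were not marked, then $l>j+1$, and the first copy of $v_{j+1}$, being
unmuted, would precede all copies of $v_j$. This would make $v_{j+1}$ blocking.
Hence the largest blocking letter is $v_p$, and there is none if $p=0$.

Consequently, appending a letter $x$ preserves weak avoidance if and only if
$p=0$ or $x\geq v_p$. By Definition~\ref{def-muted}, the appended entry is muted
exactly when it repeats a blocking letter. Among the permitted letters, this
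happens only for $x=v_p$.

Cut the list $v_1,\ldots,v_h$ after each marked index, and let the {\it state}
$c$ be the composition of $h$ formed by the lengths of the pieces. Its last part
is $c_k=h-p$, and $c=e_h$ exactly when $p=0$. For $h\geq1$ the permitted
$C$-steps are the following.
\begin{itemize}
\item[(i)] A new letter $x$ in gap $j$, $p\leq j\leq h$. It is unmuted and comes
last, so there is a cut just below $x$ (if $j>0$) and none just above it. With
$a=h-j$, the new state is $(c_1,\ldots,c_{k-1},c_k-a,a+1)$. These steps
contribute $cU$.
\item[(ii)] A repeat of $v_j$, $p<j\leq h$. It is unmuted, and its only effect is
to mark $j-1$ (if $j>1$). With $a=h-j+1$, these steps contribute
\[\sum_{a=1}^{c_k}(c_1,\ldots,c_{k-1},c_k-a,a)=c(UD-1).\]
\item[(iii)] A repeat of $v_p$, if $p\geq1$. It is muted and leaves the state
unchanged. This contributes $c(1-\Pi)$.
\end{itemize}
The total is $c(U+UD-\Pi)=c(UR-\Pi)$, and this is also correct for $c=\emptyset$.
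Discarding a used row removes $v_h$ and keeps the cuts between the other letters,
so it acts as $D$. This proves the first statement. For the second, allow only
the steps (i). \qed

\begin{thm}\label{thm-weak}
$|V_Y|=|I_{Y^+}(231)|$ for every Young diagram $Y$.
\end{thm}

\pf We count $V_Y$ again, this time treating the letter $1$ as a blank. Copies of
$1$ are left out of the visible word, each $C$-step has the additional possible
record ``blank'', and the last $R$-step, which discards row $1$, is omitted. As
before, these histories are in bijection with the words on $Y$.

A copy of $1$ has no influence on whether larger letters are muted, and in an
occurrence of $(231)$ it can only be the last entry. So the analysis in
Lemma~\ref{lem-walk} applies without change to the letters greater than $1$. A
blank is permitted exactly when there is no blocking letter, i.e.\ in the states
$e_h$, and it does not change the state. A $C$-step therefore acts as
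$(UR-\Pi)+\Pi=UR$, and
\[|V_Y|=\langle\,UR^{\,y_1-y_2+1}\cdots UR^{\,y_{n-1}-y_n+1}\,UR^{\,y_n}\rangle
=\langle Z_{Y^+}(U)\rangle.\]
By Lemma~\ref{lem-walk}, summed over all $K$, this is $|I_{Y^+}(231)|$. \qed

\begin{cor}\label{cor-a}
$|W_Y^K(312)|=|V_Y^K|$ for all $Y$ and $K$. In particular, $(231)\preceq(312)$.
\end{cor}

\pf Theorems~\ref{thm-shift} and~\ref{thm-weak}, together with (\ref{eq-inj}),
prove (\ref{eq-plan}). Applied to the reduction of $Y$ to $K$, this says
\[\sum_{L\subseteq K}|W_Y^L(312)|=\sum_{L\subseteq K}|V_Y^L|.\]
The equality follows by induction on $|K|$. Finally,
$W_Y^K(231)\subseteq V_Y^K$. \qed

\section{Comparison with the Remaining Patterns}\label{sec-compare}

By Corollary~\ref{cor-a} and Lemma~\ref{lem-walk}, the operators $U$, $D$, $\Pi$
count $(312)$-avoiding words. They are not convenient for a comparison with
$(213)$, so we first exchange them for another triple. Put
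\[cU'=\sum_{i=0}^{k}(c_1,\ldots,c_i,\,c_{i+1}+\cdots+c_k+1).\]
Let $e_h'=(1,\ldots,1)$ have $h\geq0$ parts, and let $\Pi'$ fix every $e_h'$ and
send all other compositions to $0$.

\begin{lem}\label{lem-transfer}
For every polynomial $F$ in three noncommuting variables,
\[\langle F(U,D,\Pi)\rangle=\langle F(U',D,\Pi')\rangle.\]
\end{lem}

\pf We may assume that $F$ is a nonconstant monomial.

\smallskip\noindent{\bf Case I.} $F$ does not involve $\Pi$. Both sides vanish
unless $F$ has equally many $U$'s and $D$'s, say $n$, begins with $U$ and ends
with $D$. Then $F=Z_Y^{[n]}(U)$ for a diagram $Y$ with $n$ rows and $n$ columns.
By Lemma~\ref{lem-walk}, the left side counts the $(231)$-avoiding transversals
of $Y$. By Proposition~\ref{prop-SW}, it suffices to show that the right side
counts the $(312)$-avoiding ones.

For such a transversal, regard the visible word as a permutation and write it as
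a direct sum of indecomposable blocks. Let the state be the sequence of block
sizes. A new letter creates no $(312)$ exactly when all smaller visible letters
precede all larger ones, i.e.\ when its gap lies just above the first $i$ blocks
for some $0\leq i\leq k$. It then forms a single block with all blocks above it.
This is the operator $U'$. In a $(312)$-avoiding block, the entries before the
minimum are smaller than those after it, so by indecomposability the minimum
comes last. Removing the maximum thus leaves the block indecomposable or empty,
and discarding a row acts as $D$.

\smallskip\noindent{\bf Case II.} $F$ involves $\Pi$. In $\emptyset F$, each
factor $\Pi$ is applied to compositions of a single integer $h$, determined by
the preceding factors. So it suffices to express $\Pi$, on compositions of $h$,
as a polynomial in $U,D$, in such a way that $\Pi'$ is the same polynomial in
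$U',D$. For $h=0$ take the polynomial $1$.

Let $h\geq1$, and put $X=UD-2$ and $X'=U'D-2$. For nonempty $c$,
\[cX=\sum_{a=1}^{c_k-1}(c_1,\ldots,c_{k-1},c_k-a,a),\qquad
cX'=\sum_{i=0}^{k-2}(c_1,\ldots,c_i,c_{i+1}+\cdots+c_k).\]
Thus $X$ increases the number of parts and $X'$ decreases it. On compositions of
$h$, the operator $X^{h-1}$ sends $e_h$ to $e_h'$ and all others to $0$.
Likewise, $X'^{\,h-1}$ sends $e_h'$ to $e_h$ and all others to $0$. Both $X^h$
and $X'^{\,h}$ vanish there. Next, the definitions give, for $j\geq1$,
\[e_{j-1}U=e_j(1+X),\qquad e_{j-1}'U'=e_j'(1+X').\]
Hence $e_j=e_{j-1}G_j$, where $G_j=U\sum_{a=0}^{j-1}(-X)^a$. On compositions of
$h$ we obtain
\[\Pi=X^{h-1}D^h\,G_1G_2\cdots G_h,\]
and the same argument gives the same formula with primes. This reduces Case II to
Case I. \qed

\begin{lem}\label{lem-213}
$(312)\preceq(213)$.
\end{lem}

\pf Let $C'=U'+(U'D-1)+(1-\Pi')$. By Corollary~\ref{cor-a} and
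Lemmas~\ref{lem-walk} and~\ref{lem-transfer},
\begin{equation}\label{eq-312}
|W_Y^K(312)|=\langle Z_Y^K(C')\rangle.
\end{equation}
Say that a composition of $h$ with $k$ parts has {\it type} $[h;k]$. If $c$ has
this type, then $cC'$ is a sum of compositions whose types are
\begin{equation}\label{eq-rule}
[h+1;1],\ldots,[h+1;k+1],\quad [h;1],\ldots,[h;k],\quad
\text{and one more }[h;k]\text{ if }k<h.
\end{equation}

Now consider the histories of $(213)$-avoiding words. Give the visible word the
{\it label} $[h;k]$, where $h$ is the level and $k\leq h$ is the largest index
for which the copies of $v_1,\ldots,v_k$ form a weakly increasing subword. A
letter $x$ may be appended exactly when the visible letters smaller than $x$ form
a weakly increasing subword. The permitted $C$-steps are therefore:
\begin{itemize}
\item a new letter in gap $j\leq k$, giving the label $[h+1;j+1]$;
\item a repeat of $v_j$ with $j\leq k$, giving $[h;j]$;
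\item a repeat of $v_{k+1}$, if $k<h$, giving $[h;k]$.
\end{itemize}
This is again the list (\ref{eq-rule}). Discarding a used row changes the label
to $[h-1;\min(k,h-1)]$.

Say that the label $[h;l]$ {\it dominates} the compositions of type $[h;k]$ with
$k\leq l$. Suppose that $[h;l]$ dominates $c$. Then the terms of $cC'$ can be
matched with distinct $C$-steps from $[h;l]$ whose resulting labels dominate
them. For $k=l$ the two lists coincide. For $k<l$, match the extra term of type
$[h;k]$ with the label $[h;k+1]$, and every other term with the label equal to
its type. Further, for $h\geq1$ the composition $cD$ has at most $\min(k,h-1)$
parts, so $[h-1;\min(l,h-1)]$ dominates it.

Starting from $\emptyset$ and $[0;0]$, these matchings map the sequences of
choices counted in (\ref{eq-312}) injectively to the histories of words in
$W_Y^K(213)$. \qed

\medskip
The last comparison is a direct adaptation of the left-to-right minima argument
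of Simion--Schmidt \cite{SS} and B\'ona \cite{Bo}.

\begin{lem}\label{lem-132}
$(123)\preceq(132)$.
\end{lem}

\pf Let $M$ be the set of positions whose entry is not preceded by a smaller
letter. Group the words on $Y$ according to $M$, the letters in the positions of
$M$, and the multiset of the other letters. For $j\notin M$, let $m_j$ be the
letter in the last position of $M$ before $j$. A group then consists of all
arrangements of its multiset outside $M$ which satisfy $m_j<w_j\leq y_j$.

In a $(123)$-avoiding word the letters outside $M$ decrease weakly, so a group
contains at most one such word. On the other hand, the lexicographically least
word of a group avoids $(132)$. Indeed, an occurrence in positions $i<j<k$ would
give $j,k\notin M$ and $m_k\leq m_j\leq w_i<w_k<w_j\leq y_k$. Exchanging $w_j$
and $w_k$ would then produce a smaller word in the same group. \qed

\section{New Wilf Inequalities and the Cases of Equality}\label{sec-results}

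Corollary~\ref{cor-a} is part (a) of Theorem~\ref{thm-main}. Together with
Lemmas~\ref{lem-213} and~\ref{lem-132} and Proposition~\ref{prop-mono}, it gives
\begin{equation}\label{eq-chain}
(231)\preceq(312)\preceq(123)\preceq(132).
\end{equation}

To pass to direct sums we use the colouring argument of \cite{BW,BWX,JM}. Its
applicability to inequalities is pointed out in \cite{GKZ}. We give the details,
since they are needed for part (d).

Fix a nonempty $\tau$ and a word $w$ on $Y$. The cell $(i,v)$ in column $i$ and
row $v$ is {\it white} if $w$ has an occurrence of $\tau$ strictly to the right
of it and strictly above it. Such an occurrence is a {\it witness} for the cell.
All other cells are {\it grey}, and each entry of $w$ takes the colour of its
cell. Any cell weakly below and weakly to the left of a white cell is white.
Hence the white cells in the columns of the white entries form a Young diagram
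$B=Y(b_1,b_2,\ldots)$, the {\it white diagram} of $w$. The white entries form a
word on $B$, and $w$ contains $\alpha\oplus\tau$ exactly when this word contains
$\alpha$.

Every white cell has a witness made of grey entries. Take a witness which starts
as far to the right as possible: if one of its entries were white, a witness for
that entry would start further right. Now move the white entries to arbitrary
white cells of their columns. White cells remain white, because their grey
witnesses are untouched. No new white cell appears, because a cell whose witness
uses a moved entry lies below and to the left of an old white cell.

Group the words on $Y$ by their white cells and their grey entries. We have just
shown that each group is in bijection with the set of all words on its white
diagram $B$. Therefore
\begin{equation}\label{eq-lift}
|W_Y(\alpha\oplus\tau)|=\sum_{\text{groups}}|W_B(\alpha)|,\qquad
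|W_Y^K(\alpha\oplus\tau)|=\sum_{\text{groups}}\ \sum_{L:\,L\cup G=K}|W_B^L(\alpha)|,
\end{equation}
where $G$ is the set of letters of the grey entries. The groups do not depend on
$\alpha$, so (\ref{eq-chain}) and (\ref{eq-lift}) prove part (b).

\smallskip
We turn to the cases of equality. Call a word {\it exceptional} if it weakly
avoids $(231)$ but contains $(231)$. By part (a), the difference
$|W_Y^K(312)|-|W_Y^K(231)|$ is the number of exceptional words with set of
letters $K$. All of them contain a copy of the example $(32431)$ from the
Introduction.

\begin{lem}\label{lem-except}
An exceptional word on $Y$ has a subsequence $c,b,d,c,a$ with $a<b<c<d$, whose
last two positions $k<l$ satisfy $c\leq y_l<d\leq y_k$.
\end{lem}

\pf Take an occurrence $b,c,a$ of $(231)$ in positions $i<k<l$. Its middle entry
is muted. So there are $f<g<k$ with $w_f=c<w_g\leq y_k$ and with position $g$
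unmuted. Put $d=w_g$. We may take $f$ to be the position of the first copy of
$c$, which is also unmuted. If $i<f$, then positions $i,f,l$ carry an occurrence
of $(231)$ with unmuted middle entry. If $g<i$, then so do $f,g,i$. Hence
$f<i<g<k<l$. Finally $d>y_l$, since otherwise $i,g,l$ would carry such an
occurrence. \qed

\medskip
\noindent{\sc Proof of Theorem~\ref{thm-main}}(c): If there is an exceptional
word, then $k\geq4$ in Lemma~\ref{lem-except}, and $3\leq y_l<y_k\leq y_4$.
Conversely, let $j$ be the least index with $3\leq y_j<y_4$, and consider
\[(3,2,y_4,3,\ldots,3,1,\ldots,1),\]
with the first $1$ in position $j$. This word contains $(231)$ in positions
$2,4,j$. The only entries preceded by a smaller letter are $y_4$ and the $3$'s
after it. These $3$'s are muted. The entry $y_4$ is in no occurrence of $(231)$,
since the columns of the $1$'s are too short. So the word is exceptional. \qed

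\medskip
\noindent{\sc Proof of Theorem~\ref{thm-main}}(d): By (\ref{eq-chain}),
(\ref{eq-lift}) and part (c), the inequality is strict exactly when some word of
length $n$ over $[N]$ has a white diagram with $3\leq b_j<b_4$ for some $j>4$.

Suppose that this is so. Let the $4$th and $j$-th white entries be in columns
$i<i'$, and choose grey witnesses $T$ for $(i,b_4)$ and $T'$ for $(i',b_j)$. The
$m$ letters of $T$ exceed $b_4\geq4$, so $N\geq m+4$. Also $T\neq T'$, because
$(i',b_4)$ is grey. There are thus at least $m+1$ grey entries and at least $5$
white ones, so $n\geq m+6$.

Now let $N\geq m+4$ and $n\geq2m+5$, and consider
\[(1,1,1,1,\ \tau_1+4,\ldots,\tau_m+4,\ 1,\ \tau_1+3,\ldots,\tau_m+3,\ 1,\ldots,1).\]
Only $m-1$ distinct letters exceed $5$, so all cells above row $4$ are grey. The
cell $(4,4)$ is white, whence $b_4=4$. The fifth white entry is the $1$ in column
$m+5$. To its right there is an occurrence of $\tau$ above row $3$, but there are
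only $m-1$ entries above row $4$. Hence $b_5=3$. This completes the proof of
Theorem~\ref{thm-main}. \qed

\begin{exa}
The bound on $N$ in (d) is sharp for every $\tau$. The bound $n\leq m+5$ is sharp
whenever $\tau$ begins with $s,s-1,\ldots,1$ for some $s\geq1$. Indeed, the same
reasoning gives $b_4=4$ and $b_5=3$ for the word of length $m+6$
\[(1,1,1,1,\ s+4,\ 1,\ s+3,\ldots,5,4,\ \tau_{s+1}+4,\ldots,\tau_m+4).\]
This accounts for the pairs $(n,N)=(7,5)$ and $(8,6)$ in Fig.~\ref{fig-data}.
\end{exa}

We can also decide when equality holds for a fixed set of letters $K$. After
reducing $Y$ to $K$, it is enough to consider words which use every row.

\begin{cor}\label{cor-onto}
Let $N=y_1$, put $y_i=0$ for $i>n$, and assume that some word on $Y$ uses every
row. Then $|W_Y^{[N]}(231)|<|W_Y^{[N]}(312)|$ if and only if there is a $j$ with
\[3\leq y_j<y_{j-1},\qquad j+y_j\geq N+4,\qquad
i+y_i\geq N+2\ \text{ for all }i\geq j.\]
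\end{cor}

\pf In a word using every row, the $N-y_i$ letters above $y_i$ all appear before
position $i$. In particular, our assumption gives $i+y_i\geq N+1$ for all $i$.

Given an exceptional word using every row, apply Lemma~\ref{lem-except} and let
$j$ be least with $y_j<d$. Then $k<j\leq l$ and $3\leq c\leq y_j<y_{j-1}$. Besides
the letters above $y_j$, the three entries $c,b,c$ precede position $j$, so
$j-1\geq N-y_j+3$. For $i\geq j$, some letter is repeated before position $i$, so
$i-1\geq N-y_i+1$.

Conversely, put $t=y_j$, $s=j+t-N-3\geq1$, and $u_e=\max(2,t-e)$. Fill the first
$j-1$ columns with
\[N,N-1,\ldots,t+2,\quad t,\quad u_1,\ldots,u_s,\quad t+1,\quad t,\]
where the first run is empty if $t=N-1$. These letters fit in $Y$, because
$y_i\geq N+1-i$ and $y_{j-1}\geq t+1$. For $j\leq i\leq n$ put
$w_i=\max(1,N+2-i)\leq y_i$. Then $w_j=u_s-1$. The hypothesis for $i=n+1$ gives
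$n\geq N+1$, so every row is used. The letters $u_s,t,w_j$ form an occurrence of
$(231)$. The only entries preceded by a smaller letter are $t+1$, which is in no
occurrence of $(231)$, and the second $t$, which is muted. So the word is
exceptional. \qed

\section{Further Discussion}\label{sec-discussion}

None of the relations in (\ref{eq-chain}) can be reversed. For the first, this is
Theorem~\ref{thm-main}(c). Reversing the second or the third would, by
(\ref{eq-lift}), contradict the known counts of permutations (see \cite{SW}). In
$S_6$, there are $512$ avoiding $(3124)$ and $513$ avoiding $(1234)$. In $S_7$,
there are $2761$ avoiding $(1234)$ and $2762$ avoiding $(1324)$. Thus, for words
on Young diagrams, $S_3$ falls into exactly four classes, which are linearly
ordered:
\[\{231\}\prec\{312\}\prec\{123,213,321\}\prec\{132\}.\]

Exceptional words are easy to list, and this allows a comparison with the
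computer counts in \cite[Tables 1 and 4]{GKZ} of words using every row. On
$Y(4,4,4,4,3,3)$ the exceptional words are
\[(324311),\quad(324312),\quad(324313),\quad(324321),\]
in agreement with the computed difference $429-425$. On $Y(6,6,6,5,5,5,3,3,3)$,
those using every row arise as follows. Start from $(53243)$, $(32543)$,
$(32435)$ or $(32534)$, and insert $6$ as the first or third entry. Then append
one of the $12$ words of length $3$ over $[3]$ which contain a $1$ and have no
$3$ before a $1$. This gives $96=21645-21549$ words, again as computed there.

One entry in the arXiv version of \cite[Table 1]{GKZ} disagrees with
Theorem~\ref{thm-main}. It gives $26$ for the number of $(231)$-avoiding
arrangements of $1,2,2,3,4$ on $Y(4,4,4,4,3)$, which would make the totals for
$(231)$ and $(312)$ on this diagram equal. The correct value is $25$. The
$(231)$-avoiding arrangements of $1,2,2,3$ are
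\[1223,\ 1232,\ 1322,\ 2123,\ 2132,\ 2213,\ 3122,\ 3212,\ 3221,\]
and they admit the letter $4$ in $4,4,3,3,3,2,2,2,2$ places, respectively.

In view of Proposition~\ref{prop-mono}, one might hope to prescribe the
multiplicity of each letter in Theorem~\ref{thm-main}(b), and not only the set of
letters. For the first inequality this is impossible, as the tables in \cite{GKZ}
already indicate. A small example is $Y(4,4,4,3,3)$, on which $23$ arrangements
of $1,2,3,3,4$ avoid $(231)$ and only $22$ avoid $(312)$. For the third
inequality it is possible, since the proof of Lemma~\ref{lem-132} preserves
multiplicities. We leave open whether the second inequality, between $(312)$ and
$(123)$, admits this refinement.

\end{document}
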